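\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\sJ}{\mathsf J}
\newcommand{\w}{\wedge}

\title{An exact BPS superpotential for five dimensional gauged supergravity without spatial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain an exact solution of the radial Hamilton-Jacobi equations of five dimensional $\mathcal N=2$ supergravity with any number of vector multiplets and hypermultiplets and any Abelian gauging. The fields are stationary but depend arbitrarily on the spatial coordinates. The solution is a local integral over a radial slice, extremized over an auxiliary frame and charge density. Its gradient flow generates every timelike supersymmetric solution, and every analytic critical point integrates locally to such a solution. For Fayet-Iliopoulos gaugings with two commuting rotations we eliminate the frame. This gives, in closed form, the effective action that governs AdS$_5$ black holes with two independent angular momenta. The SU(2)$\times$U(1) superpotential of Ntokos and Papadimitriou is the homogeneous special case. The functional also determines the conserved charges on any slice, and on the horizon of a complex saddle these reproduce the Hosseini-Hristov-Zaffaroni entropy function.
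\end{abstract}

\section{Introduction and summary}

The on-shell action of a gravitational theory, viewed as a functional of the fields on a slice of constant radius, solves the radial Hamilton-Jacobi equation. In holography its derivatives give the one-point functions and its gradient flow describes the renormalization group \cite{dBVV}. Usually it is accessible only through an expansion near the conformal boundary. Exact solutions, known as effective superpotentials, have been found when symmetry reduces the dynamics to that of a particle. Examples are static BPS black holes in AdS$_4$ \cite{DG} and black strings in AdS$_5$ \cite{KPR}.

The known supersymmetric black holes in AdS$_5$ all rotate \cite{GR,CCLP,KLR}. Ntokos and Papadimitriou \cite{NP} found the exact superpotential for the case of equal angular momenta, that is, for the SU(2)$\times$U(1) invariant sector of the STU model. They also showed that it yields the Hosseini-Hristov-Zaffaroni (HHZ) entropy function \cite{HHZ}. The flow in this sector was later studied for general cubic couplings in \cite{DEL}.

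With unequal angular momenta the fields depend on a polar angle, and the Hamilton-Jacobi equation becomes a functional equation. Solving it was left as an open problem in \cite{NP}. Since then, equivariant localization has determined the \emph{value} of the action on very general supersymmetric solutions \cite{CDMZ,BGJPS,CT,BGGPS}. It does not provide a functional whose derivatives are the radial momenta. To our knowledge, no such functional has been found for these theories beyond cohomogeneity one.

In this paper we solve the problem without any spatial symmetry, for arbitrary vector multiplets, hypermultiplets and Abelian gauging. Write a stationary configuration as
\begin{equation}\label{ansatz}
ds^2=-f^2(dt+\omega)^2+f^{-1}h\,,\qquad A^I=a^I(dt+\omega)+B^I\,,\qquad Y^I=fL^I\,,
\end{equation}
where $L^I$ are the vector multiplet scalars. Let $\cC$ be a three dimensional slice at fixed time and radius. Our main result is that the principal function per unit time for BPS solutions is
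\begin{equation}\label{main}
\boxed{\;\begin{aligned}
\cS&=\frac1{2\kappa^2}\int_\cC\Big(e^x\w De^x+\Xi+\rho_I\,(a^I+Y^I)\Big)\,,\\
\Xi&=\tfrac16C_{IJK}B^I\w\big(2a^JdB^K+a^Ja^Kd\omega\big)\,.
\end{aligned}\;}
\end{equation}
Here $e^x$, $x=1,2,3$, is an orthonormal frame for $h$ on $\cC$, $D$ is the R-symmetry covariant derivative and $\rho_I$ are three-forms. The functional is to be extremized over $\rho_I$ and over local rotations of the frame. We show that all radial constraints hold at every critical point, and that the gradient flow equations are the BPS equations of the timelike class. For two commuting rotations the extremization can be done explicitly, with the result \eqref{toric}. Imposing SU(2)$\times$U(1) symmetry returns the superpotential of \cite{NP}.

Several ingredients are known. The BPS equations were classified in \cite{GG,GR,GS,BO}. The integral $\int e^x\w de^x$ generates the transformation to Ashtekar variables \cite{HNS}, and the evolution of a divergence-free triad into a hyperk\"ahler metric goes back to \cite{AJS} (see also \cite{Bryant}). A stationary action was written in terms of squares for ungauged supergravity in four dimensions in \cite{Denef}. What is new here is the off-shell identity \eqref{identity} for the matter coupled gauged theory, and the Hamilton-Jacobi functionals that follow from it.

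Section \ref{sec:theory} introduces the theory and its timelike BPS equations. In section \ref{sec:HJ} we state and prove the properties of \eqref{main} and specialize it to one and two angular momenta. Section \ref{sec:thermo} treats the conserved charges and entropy extremization, and section \ref{sec:disc} lists open problems. The two longer computations are given in the appendices.

\section{5D $\mathcal N=2$ gauged supergravity and its timelike solutions}\label{sec:theory}

\subsection{Action}

The bosonic action, with $\kappa^2=8\pi G_5$, is
\begin{align}\label{action}
S=\frac1{2\kappa^2}\int\Big[&(R-V)*_51-\tfrac12G_{IJ}\,dL^I\w*_5dL^J-g_{uv}Dq^u\w*_5Dq^v\nonumber\\
&-\tfrac12G_{IJ}F^I\w*_5F^J-\tfrac16C_{IJK}A^I\w F^J\w F^K\Big]\,,
\end{align}
and we always add the Gibbons-Hawking term. The symmetric tensor $C_{IJK}$ is arbitrary, and
\begin{equation}
L_I=\tfrac16C_{IJK}L^JL^K\,,\qquad L_IL^I=1\,,\qquad G_{IJ}=9L_IL_J-C_{IJK}L^K\,,
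\end{equation}
with $G_{IJ}$ invertible.

The hyperscalars $q^u$ parameterize a quaternionic K\"ahler manifold of dimension $4n_H$, with SO(3) connection $p^x$ and two-forms $\sJ^x$. In the normalization fixed by supersymmetry,
\begin{equation}
dp^x+\tfrac12\epsilon^{xyz}p^y\w p^z=\tfrac12\sJ^x_{uv}\,dq^u\w dq^v\,.
\end{equation}
In a suitable orthonormal frame, $\sJ^x$ consists of $n_H$ copies of the matrices $\Sigma^x_{mn}$ defined in \eqref{Sigma} below. We gauge commuting Killing vectors $k_I$, so that $Dq^u=dq^u+k_I^uA^I$. Their moment maps and the potential satisfy
\begin{gather}
\nabla_u\zeta^x_I=\sJ^x_{uv}k^v_I\,,\qquad \epsilon^{xyz}\zeta^y_I\zeta^z_J=\sJ^x_{uv}k^u_Ik^v_J\,,\label{moment}\\
V=2\big(G^{IJ}-L^IL^J\big)\zeta^x_I\zeta^x_J+L^IL^J\,k_I\cdot k_J\,.
\end{gather}

A Fayet-Iliopoulos (FI) gauging has $n_H=0$ and constant $\zeta^x_I=\zeta_I\delta^x_3$. The STU model has $C_{123}=1$ and $\zeta_I=1/\ell$, and \eqref{action} is then the action of \cite{NP}. We orient spacetime by $dt\w dr\w{\rm vol}_\cC$.

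\subsection{Reduction along the Killing vector}

We take all fields in \eqref{ansatz} to be independent of $t$, with $f>0$. They then live on a four dimensional base with Riemannian metric $h$ and Hodge star $*$. Define
\begin{equation}
Z_I=3f^{-1}L_I\,,\qquad \cG_{IJ}=f^{-2}G_{IJ}\,,\qquad M_{IJ}=\cG_{IJ}-\tfrac12Z_IZ_J\,.
\end{equation}
Since $f^3=\frac16C_{IJK}Y^IY^JY^K$, we have
\begin{equation}\label{special}
\begin{gathered}
dZ_I=-\cG_{IJ}dY^J\,,\qquad \cG_{IJ}Y^J=Z_I\,,\qquad Y^IZ_I=3\,,\\
C_{IJK}Y^K=f^3(Z_IZ_J-\cG_{IJ})\,,\qquad M^{IJ}\equiv(M^{-1})^{IJ}=\cG^{IJ}-Y^IY^J\,.
\end{gathered}
\end{equation}
Set $\mathcal F^I=dB^I+a^Id\omega$ and $\cD q=dq+k_IB^I$. The action per unit time is $\frac1{2\kappa^2}\int\mathcal L$ plus the Gibbons-Hawking term of $h$, where (see appendix \ref{app:red})
\begin{align}\label{L4}
\mathcal L={}&R_h*1-\tfrac12\cG_{IJ}\big(dY^I\w*dY^J-da^I\w*da^J\big)+\tfrac12f^3\big(d\omega\w*d\omega-\cG_{IJ}\mathcal F^I\w*\mathcal F^J\big)\nonumber\\
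&-\Big(|\cD q|^2+2f^{-3}M^{IJ}\zeta^x_I\zeta^x_J+f^{-3}(Y^IY^J-a^Ia^J)\,k_I\cdot k_J\Big)*1-T(a)+d\Xi\,,\\
T(a)={}&C_{IJK}\,a^I\Big(\tfrac12dB^J\w dB^K+\tfrac12a^JdB^K\w d\omega+\tfrac16a^Ja^Kd\omega\w d\omega\Big)\,.\nonumber
\end{align}

\subsection{BPS equations}\label{sec:BPS}

An oriented orthonormal frame $(e^0,e^x)$ on the base defines the self-dual forms
\begin{equation}\label{Sigma}
\Sigma^x=e^0\w e^x+\tfrac12\epsilon^{xyz}e^y\w e^z\,.
\end{equation}
There is a unique connection $\Gamma^x$ with $d\Sigma^x+\epsilon^{xyz}\Gamma^y\w\Sigma^z=0$, namely the self-dual part of the spin connection. The matter fields define a second SO(3) connection,
\begin{equation}\label{V}
\cV^x=p^x_u\,dq^u+\zeta^x_IB^I\,,\qquad De^x=de^x+\epsilon^{xyz}\cV^y\w e^z\,.
\end{equation}
By \eqref{moment}, its curvature is
\begin{equation}\label{curv}
\cR^x=\tfrac12\sJ^x_{uv}\cD q^u\w\cD q^v+\zeta^x_I\,dB^I\,.
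\end{equation}

Let $\rho_I$ be arbitrary three-forms on the base, and let a superscript $\pm$ denote the (anti-)self-dual part. We refer to the following quantities as the \emph{defects}:
\begin{equation}\label{defects}
\boxed{\;\begin{aligned}
&\tau^x=\Gamma^x-\cV^x\,,\qquad \varphi^I=a^I+Y^I\,,\qquad \varrho_I=*dZ_I-\rho_I\,,\\
&\cX=\big(d\omega-\tfrac12Z_IdB^I\big)^-\,,\qquad \cB^I=(dB^I)^++f^{-3}M^{IJ}\zeta^x_J\Sigma^x\,,\\
&(\Pi\cD q)^u_m=\tfrac14\big(\cD_mq^u+\Sigma^x_{mn}\sJ^{xu}{}_v\cD_nq^v\big)\,,\\
&\cM_I=d\rho_I+\tfrac12C_{IJK}dB^J\w dB^K-2\zeta^x_I\Sigma^x\w d\omega+2f^{-3}k_I\cdot k_J\,Y^J*1\,.
\end{aligned}\;}
\end{equation}

We will use the following theorem of Bellor\'in and Ort\'in \cite{BO}, which extends \cite{GG,GR,GS}. A bosonic configuration admits a Killing spinor with timelike vector bilinear $\cK$ if and only if, locally and in a suitable gauge, it has the form \eqref{ansatz} with $\cK=\partial_t$ and
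\begin{equation}
\tau^x=\varphi^I=\cX=\cB^I=\Pi\cD q=0
\end{equation}
for some choice of $\Sigma^x$. It solves the field equations if and only if, in addition, $\cM_I=0$ with $\rho_I=*dZ_I$.

These conditions are eqs.~(3.16), (3.22), (3.23), (3.27), (3.30) and (3.52) of \cite{BO}. There, $L^I=\sqrt3h^I$, the hypermultiplet metric is $2g_{uv}$, and the base has the opposite orientation. Reversing $t$ if necessary makes $f$ positive. Timelike BPS solutions are therefore the configurations on which all the defects vanish.

\section{A superpotential for all timelike BPS solutions}\label{sec:HJ}

Foliate the base by slices $\cC$ of constant $r$, and denote the Hodge star on $\cC$ by $\star$. The radial coordinates of the canonical formalism and its Lagrange multipliers are
\begin{equation}
\Phi=(h_{ij},\,\omega_i,\,B^I_i,\,a^I,\,Y^I,\,q^u)\,,\qquad \mathsf N=(N,\,N^i,\,\omega_r,\,B^I_r)\,,
\end{equation}
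where $N$ and $N^i$ are the lapse and shift of $h$. The fields $\Phi$ are equivalent to the metric, gauge fields and scalars induced on $\mathbb R\times\cC$. The five dimensional lapse is $f^{-1/2}N$, the shift is $(\omega_r-\omega_iN^i,N^i)$, and $A^I_r=B^I_r+a^I\omega_r$. Varying $\mathsf N$ therefore gives the Hamiltonian, momentum and Gauss constraints of the five dimensional theory on stationary data. We take $e^0=Ndr$, so that a choice of $\Sigma^x$ is the same as a choice of frame $e^x$ on each slice.

We assume that $\cC$ is closed and that $\omega$ and $B^I$ are globally defined on it. Otherwise the constraints and flow equations below hold locally, with variations of compact support.

\subsection{The BPS functional and its flow equations}

Under a rotation $\delta e^x=\epsilon^{xyz}\lambda^ye^z$, the first term of \eqref{main} changes by $2\int\delta e^x\w De^x=-2\int\lambda^xD{\star e^x}$. The critical points of $\cS$ with respect to the auxiliary fields are thus the solutions of
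\begin{equation}\label{crit}
\boxed{\;D{\star e^x}=0\,,\qquad a^I+Y^I=0\,.\;}
\end{equation}
At a critical point, $\delta\cS/\delta h_{ij}$ does not depend on how $\delta h_{ij}$ is lifted to the frame. Our result consists of three statements.
\begin{enumerate}
\item[(i)] At every critical point, the momenta $\pi=\delta\cS/\delta\Phi$ satisfy the Hamiltonian, momentum and Gauss constraints. The corresponding velocities are given by \eqref{flow} below.
\item[(ii)] Every timelike BPS solution induces a critical point on every $\cK$-invariant slice, and its momenta there equal $\delta\cS/\delta\Phi$. Its action per unit time between two slices is $\cS(r_2)-\cS(r_1)$.
\item[(iii)] Every real analytic critical point is induced by an analytic timelike BPS solution in a neighborhood of the slice. This solution is unique in the gauge $\mathsf N=(1,0,0,0)$.
\end{enumerate}

In the gauge $\mathsf N=(1,0,0,0)$, with a dot denoting $\partial_r$, the flow equations are
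\begin{equation}\label{flow}
\boxed{\;\begin{aligned}
\partial_r{\star e^x}&=De^x-\epsilon^{xyz}\cV^y_r\,{\star e^z}\,,\qquad\quad \dot q^u=-\sJ^{xu}{}_v\cD_xq^v\,,\\
\dot B^I&=-{\star dB^I}-2f^{-3}M^{IJ}\zeta^x_Je^x\,,\\
\dot\omega&={\star d\omega}+\tfrac12Z_I\big(\dot B^I-{\star dB^I}\big)\,,\\
\dot Z_I&={\star\rho_I}\,,\qquad\quad \dot a^I=-\dot Y^I\,.
\end{aligned}\;}
\end{equation}
The auxiliary density evolves according to
\begin{equation}\label{rhodot}
\dot\rho_I=-d{\star dZ_I}-C_{IJK}\dot B^J\w dB^K+2\zeta^x_I\big(e^x\w d\omega+\dot\omega\w{\star e^x}\big)-2f^{-3}k_I\cdot k_J\,Y^J\,{\star1}\,.
\end{equation}

\subsection{Solution of the Hamilton-Jacobi equation}

All three statements rest on an identity that we derive in appendix \ref{app:id}. For arbitrary stationary fields, and arbitrary $\Sigma^x$ and $\rho_I$,
\begin{equation}\label{identity}
\boxed{\;\mathcal L=d\big(-2\Sigma^x\w\tau^x+\Xi+\varphi^I\rho_I\big)+\cQ\,,\;}
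\end{equation}
where
\begin{align}\label{Q}
\cQ={}&\epsilon^{xyz}\Sigma^x\w\tau^y\w\tau^z-2f^3\cX\w*\cX-f^3M_{IJ}\cB^I\w*\cB^J-4|\Pi\cD q|^2*1\nonumber\\
&+d\varphi^I\w\big(\varrho_I+\tfrac12\cG_{IJ}*d\varphi^J\big)-\varphi^I\Big(\cM_I+2f^3\big(M_{IJ}\cB^J+Z_I\cX\big)\w d\omega\Big)\nonumber\\
&+\varphi^I\varphi^J\Big(f^{-3}k_I\cdot k_J*1-\tfrac12f^3\cG_{IJ}d\omega\w*d\omega-\tfrac12C_{IJK}\big(dB^K-Y^Kd\omega+\tfrac13\varphi^Kd\omega\big)\w d\omega\Big)\,.
\end{align}
Every term of $\cQ$ contains at least two factors that are defects or $d\varphi^I$.

We also show in the appendix that, pulled back to a slice with extrinsic curvature $K_{ij}$,
\begin{equation}\label{pull}
-2\Sigma^x\w\tau^x=e^x\w De^x-2K\,{\star1}\,.
\end{equation}
The Gibbons-Hawking term cancels the last term. The radial Lagrangian is therefore
\begin{equation}\label{radial}
\mathbf L(\Phi,\dot\Phi,\mathsf N)=\frac{d\cS}{dr}+\frac1{2\kappa^2}\int_\cC\iota_{\partial_r}\cQ\,.
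\end{equation}
The defects contain only first radial derivatives, and none of $\mathsf N$ or of the $dr$ components of $\rho_I$. Hence \eqref{radial} is an identity on a single slice, in which the velocities and multipliers are independent variables. The term $d\cS/dr$ is linear in the velocities and does not contain $\mathsf N$.

To prove (i), start from a critical point and set $\mathsf N=(1,0,0,0)$. We claim that the velocities can be chosen so that all defects, and $d\varphi^I$, vanish on the slice.
\begin{itemize}
\item We have $D\Sigma^x=-\epsilon^{xyz}\tau^y\w\Sigma^z$. By the uniqueness of $\Gamma^x$, $\tau^x=0$ is then equivalent to $D\Sigma^x=0$. Now
\begin{equation}\label{DSigma}
D\Sigma^x=D{\star e^x}+dr\w\big(\partial_r{\star e^x}+\epsilon^{xyz}\cV^y_r{\star e^z}-De^x\big)\,.
\end{equation}
The first term vanishes by \eqref{crit}, and the second is the flow equation for $e^x$.
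\item For a two-form $dr\w\alpha+\beta$, the (anti-)self-dual part vanishes if and only if $\alpha\pm\star\beta=0$. So $\cB^I=0$ and $\cX=0$ are the equations for $\dot B^I$ and $\dot\omega$.
\item A vector in the image of $\Pi$ is determined by its component along $e^0$ (appendix \ref{app:id}). So $\Pi\cD q=0$ is the equation for $\dot q^u$.
\item The condition $\varrho_I=0$ fixes $\dot Z_I$, hence $\dot Y^I$, and also the $dr$ components of $\rho_I$. Given \eqref{crit}, $d\varphi^I=0$ fixes $\dot a^I$. Finally, $\cM_I=0$ is \eqref{rhodot}.
\end{itemize}

With this choice, the last term of \eqref{radial} has vanishing first variation with respect to all of its arguments. Varying the velocities and the multipliers gives, respectively,
\begin{equation}\label{HJ}
\frac{\delta\mathbf L}{\delta\dot\Phi}=\frac{\delta\cS}{\delta\Phi}\,,\qquad \frac{\delta\mathbf L}{\delta\mathsf N}=0\,.
\end{equation}
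The first equation says that the velocities \eqref{flow} have momenta $\delta\cS/\delta\Phi$. The second says that these momenta satisfy all the constraints. This proves (i).

For a timelike BPS solution, section \ref{sec:BPS} provides $\Sigma^x$ and $\rho_I$ for which the defects vanish everywhere. Then \eqref{crit} holds on every slice, and so does \eqref{HJ}. Integrating \eqref{radial} with $\cQ=0$ gives the action. This proves (ii).

\subsubsection*{Fixed charge density}

Because of the condition $a^I=-Y^I$, the critical value of $\cS$ is not defined for arbitrary $\Phi$. As in \cite{NP}, it is natural to use the electric flux as a coordinate in place of $a^I$. Removing $\int\Xi$ is a canonical transformation, after which $\rho_I/2\kappa^2$ is the momentum conjugate to $a^I$. The Legendre transform in $a^I$ is
\begin{equation}\label{U}
\boxed{\;\mathcal U[h,B,Y,q;\rho]=\frac1{2\kappa^2}\mathop{\rm ext}_{e}\int_\cC\big(e^x\w De^x+\rho_IY^I\big)\,.\;}
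\end{equation}
Wherever the frame equation has a solution that varies smoothly with the data, $\mathcal U$ solves the Hamilton-Jacobi equations in these variables in the ordinary sense.

\subsection{Integrating the flow equations}

To prove (iii), eliminate $\rho_I$ and $a^I$ from \eqref{flow} and \eqref{rhodot}. The system is of second order in $Z_I$ and of first order in $(e^x,B^I,\omega,q^u)$. It is solved for the highest radial derivatives and has Cauchy-Kovalevskaya form. Analytic data thus determine a unique analytic solution for small $|r|$. On it, all the defects vanish except possibly $\tau^x$.

It remains to show that $D{\star e^x}=0$ is preserved. The following algebraic identity is derived in appendix \ref{app:id}:
\begin{multline}\label{squares}
2\Sigma^x\w\cR^x-f^3M_{IJ}\cB^I\w*\cB^J-4|\Pi\cD q|^2*1\\
=-f^3M_{IJ}(dB^I)^+\w(dB^J)^+-\big(2f^{-3}M^{IJ}\zeta^x_I\zeta^x_J+|\cD q|^2\big)*1\,.
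\end{multline}
Its right hand side does not change when $\Sigma^x$ is rotated with all other fields fixed. When $\cB^I=\Pi\cD q=0$, the first variation of the left hand side gives $\epsilon^{xyz}\cR^y\w\Sigma^z=0$, that is, $DD\Sigma^x=0$. Along the flow, \eqref{DSigma} reduces to $D\Sigma^x=D{\star e^x}$, so
\begin{equation}
\partial_r(D{\star e^x})+\epsilon^{xyz}\cV^y_r\,D{\star e^z}=0\,.
\end{equation}
This is a homogeneous linear ordinary differential equation with zero initial value. Hence $\tau^x=0$ as well, and by section \ref{sec:BPS} we have a BPS solution. This proves (iii).

As an example, take the STU model with $Y^I=1$ and $\rho_I=0$, so that $M^{IJ}\zeta_J=-2/\ell$. Let $\sigma_{1,2,3}$ be left-invariant forms on $S^3$, with $d\sigma_1=\sigma_2\w\sigma_3$ and cyclic permutations. Then
\begin{equation}
e^{1,2}=\tfrac\ell2\sinh\tfrac r\ell\;\sigma_{1,2}\,,\qquad e^3=\tfrac\ell4\sinh\tfrac{2r}\ell\;\sigma_3\,,\qquad B^I=\omega=\tfrac\ell2\sinh^2\tfrac r\ell\;\sigma_3
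\end{equation}
solves \eqref{crit}, \eqref{flow} and \eqref{rhodot}. This is global AdS$_5$.

\subsection{The functional in terms of the induced fields}

To compare with \cite{NP}, write the induced metric and gauge fields as
\begin{equation}\label{ADM}
-n^2dt^2+s_{ij}(dx^i+w^idt)(dx^j+w^jdt)\,,\qquad a^Idt+\bA^I\,.
\end{equation}
We use $w$ also for the one-form $s_{ij}w^jdx^i$. Then
\begin{equation}\label{dict}
f^2=n^2-|w|^2\,,\qquad \omega=-f^{-2}w\,,\qquad h=fs+f^{-1}w\otimes w\,,\qquad B^I=\bA^I-a^I\omega\,.
\end{equation}
Frames $\hat e^x$ for $s$ correspond to frames for $h$ through $e^x=f^{1/2}\big(\hat e^x+\frac{w^xw}{f(n+f)}\big)$, where $w=w^x\hat e^x$. Substituting, and integrating by parts in the last line, we find
\begin{align}
e^x\w de^x&=f\,\hat e^x\w d\hat e^x+\frac{2\,w\w\hat e^x\w dw^x}{n+f}+\frac1f\,w\w dw\,,\nonumber\\
\star e^x&=n\,{\star_s\hat e^x}-\frac{w^x\,{\star_sw}}{n+f}\,,\qquad\quad w\w{\star e^x}=fw^x\,{\rm vol}_s\,,\nonumber\\
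\int\Xi&=\int C_{IJK}\,a^I\Big(\tfrac13\bA^J\w d\bA^K-\tfrac12a^J\omega\w d\bA^K+\tfrac16a^Ja^K\omega\w d\omega\Big)\,.\label{XiA}
\end{align}
We may set $a^I=-fL^I$ in any term at the cost of a shift $\rho_I\to\tilde\rho_I$ of the multiplier. The terms in $f^{-1}w\w dw$ then cancel, leaving
\begin{align}\label{bform}
2\kappa^2\cS=\int_\cC\Big[&f\,\hat e^x\w d\hat e^x+\frac{2\,w\w\hat e^x\w dw^x}{n+f}+2\big(p^x+\zeta^x_I\bA^I\big)\w{\star e^x}-2\zeta^x_IL^Iw^x\,{\rm vol}_s\nonumber\\
&+3L_I\,w\w d\bA^I+\tfrac13C_{IJK}a^I\bA^J\w d\bA^K+\tilde\rho_I\big(a^I+fL^I\big)\Big]\,.
\end{align}
No negative powers of $f$ remain. The functional is smooth across $f=0$ if $(f,w^x)$ is regarded as a point on a sphere of radius $n$.

\subsection{Equal angular momenta}

Consider an FI gauging and the ansatz of \cite{NP}, for which $\bA^I=v^I\sigma_3$ and the induced metric is
\begin{equation}
e^{-u}\Big(-e^{-4u_2}dt^2+e^{-u_3}(\sigma_1^2+\sigma_2^2)+e^{2u_3}(\sigma_3+u_4dt)^2\Big)\,.
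\end{equation}
Set $R_1=e^{-(u+u_3)/2}$ and $R_3=e^{-u/2+u_3}$. Then $n=e^{-u/2-2u_2}$, $w=R_3^2u_4\sigma_3$ and $f^2+R_3^2u_4^2=n^2$. The frames $\hat e^x=(R_1\sigma_1,-\lambda R_1\sigma_2,-\lambda R_3\sigma_3)$, with $\lambda=\pm1$, solve the first equation in \eqref{crit}.

Parameterize $\tilde\rho_I=\frac12(q_I-C_{IJK}v^Jv^K)\,\sigma_1\w\sigma_2\w\sigma_3$ and use $\int\sigma_1\w\sigma_2\w\sigma_3=16\pi^2$. Then \eqref{bform} becomes
\begin{align}\label{homog}
\frac{\kappa^2}{4\pi^2}\cS={}&f\Big(4R_1^2+2R_3^2-4\lambda R_1^2\zeta_Iv^I+L^I(q_I-C_{IJK}v^Jv^K)\Big)\nonumber\\
&+2R_3^2u_4\big(2\lambda R_1^2\zeta_IL^I+3L_Iv^I\big)+q_Ia^I-\tfrac13C_{IJK}a^Iv^Jv^K\nonumber\\
={}&8e^{u/2}\big(c_2f+\lambda c_1R_3u_4\big)+e^{u_3}\mathcal F_0u_4+q_Ia^I-\tfrac13C_{IJK}a^Iv^Jv^K\,.
\end{align}
In the last line we added and subtracted $e^{u_3}\mathcal F_0u_4$, and defined
\begin{align}
\mathcal F_0&=e^{-u_3}\big(j-q_Iv^I+\tfrac13C_{IJK}v^Iv^Jv^K\big)\,,\nonumber\\
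c_1&=\tfrac12e^{-2u}\zeta_IL^I-\tfrac\lambda8\big(\mathcal F_0-6e^{-u+u_3}L_Iv^I\big)\,,\\
c_2&=\tfrac14e^{-\frac32u-u_3}\big(e^{3u_3}+2-2\lambda\zeta_Iv^I\big)-\tfrac18e^{-\frac12u+u_3}L^I\partial_{v^I}\mathcal F_0\,.\nonumber
\end{align}

The last term of \eqref{homog} is the Chern-Simons boundary term that \cite{NP} keeps separate. The two terms before it are $u_4$ and $a^I$ multiplied by the momenta assigned to them there, with $j$ and $q_I$ the charge parameters. The Legendre transform at fixed $j$ and $q_I$ is therefore the extremum of the first term on the circle $f^2+R_3^2u_4^2=n^2$. Up to the choice of branch, it equals
\begin{equation}
\boxed{\;e^{-2u_2}\,\mathcal F_{\rm BPS}\,,\qquad \mathcal F_{\rm BPS}=8\sqrt{c_1^2+c_2^2}\,.\;}
\end{equation}
For $\zeta_I=1/\ell$ this is precisely the superpotential of \cite{NP}, with $\lambda$ their spinor projection $\lambda_{12}$.

\subsection{Two independent angular momenta}

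We keep the FI gauging and now assume only U(1)$\times$U(1) symmetry, with
\begin{equation}\label{tansatz}
h|_\cC=\mu^2d\theta^2+h_{ab}\,d\phi^ad\phi^b\,,\qquad \omega=\omega_ad\phi^a\,,\qquad B^I=B^I_ad\phi^a\,,\qquad a=1,2\,.
\end{equation}
All coefficients are arbitrary functions of $\theta$, and $\Lambda=\sqrt{\det h_{ab}}$ vanishes at the ends of the $\theta$ interval. The black holes of \cite{CCLP,KLR} are of this form \cite{LNO}. Their torus orbits are Lagrangian for the K\"ahler form $\Sigma^3$, so $e^3$ is tangent to the orbits. Accordingly we take
\begin{equation}
e^1+ie^2=e^{i\nu_a\phi^a}\big(\mu\,d\theta+iE^2\big)\,,\qquad e^3=E^3\,,
\end{equation}
where $(E^2,E^3)$ is a zweibein for $h_{ab}$. The constants $\nu_a$ are the charges of the frame under the rotations.

Since $D(e^1+ie^2)=(d+i\zeta_IB^I)(e^1+ie^2)$, the gauge fields enter only through
\begin{equation}
P_a=\zeta_IB^I_a+\nu_a\,,\qquad \tilde P_a=\Lambda\,\epsilon_{ab}h^{bc}P_c\,,\qquad |P|^2=h^{ab}P_aP_b\,.
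\end{equation}
We assume $P\neq0$. Let $\bar E^3=P/|P|$ and $\bar E^2=\pm\tilde P/|P|$ form an oriented zweibein, and write
\begin{equation}
E^2=\cos\alpha\,\bar E^2-\sin\alpha\,\bar E^3\,,\qquad E^3=\sin\alpha\,\bar E^2+\cos\alpha\,\bar E^3\,.
\end{equation}
With a prime denoting $\partial_\theta$,
\begin{equation}
e^x\w De^x=\Big(\frac{\epsilon^{ab}(P'_aP_b+\tilde P'_a\tilde P_b)}{|P|^2}+2\Lambda\alpha'+2\mu\Lambda|P|\cos\alpha\Big)\,d\theta\w d\phi^1\w d\phi^2\,.
\end{equation}

The equation $d{\star e^3}=0$ holds identically. The other two frame equations reduce to
\begin{equation}
\Lambda'+\mu\Lambda|P|\sin\alpha=0\,,
\end{equation}
which is algebraic in $\alpha$. Substituting its solution in \eqref{U} and integrating $\Lambda\alpha'$ by parts gives, for angles of period $2\pi$,
\begin{equation}\label{toric}
\boxed{\;\begin{aligned}
\mathcal U=\frac{2\pi^2}{\kappa^2}\int d\theta\,\bigg[&\frac{\epsilon^{ab}(P'_aP_b+\tilde P'_a\tilde P_b)}{|P|^2}+\rho_IY^I\\
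&+2\sqrt{\mu^2\Lambda^2|P|^2-\Lambda'^2}+2\Lambda'\arcsin\frac{\Lambda'}{\mu\Lambda|P|}\bigg]\,.
\end{aligned}\;}
\end{equation}
Here $\rho_I$ stands for the coefficient of $d\theta\w d\phi^1\w d\phi^2$. This is the branch $\cos\alpha\geq0$, and on the other branch the second line changes sign.

The functional \eqref{toric} is local and contains no auxiliary fields. By statement (i), it solves the Hamilton-Jacobi equations of the cohomogeneity two sector wherever $|\Lambda'|<\mu\Lambda|P|$, for any $C_{IJK}$ and $\zeta_I$. It is the effective action anticipated in \cite{NP}. Its dependence on $\Lambda'$ resembles the exact solutions of two dimensional dilaton gravity \cite{LGK}.

As a check, take the unit sphere with $B^I=\rho_I=0$, $\mu=1$, $\Lambda=\sin\theta\cos\theta$ and $\nu_a=1$. Then $\Lambda|P|=1$, and the first, third and fourth terms integrate to $-1$, $2$ and $2$. The sum equals $6\int\Lambda\,d\theta$, as it must for a frame with $e^x\w de^x=6\,{\star1}$.

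\section{Black hole thermodynamics}\label{sec:thermo}

We now show that \eqref{main} plays the same thermodynamic role as the homogeneous superpotential. We restrict to FI gaugings. The entropy function that results is known \cite{HHZ,CCMM}, and the way its cubic term arises is familiar from localization \cite{CDMZ,BGJPS}. Only its derivation from the Hamilton-Jacobi functional is at issue here.

\subsection{Conserved charges and BPS relation}

A rescaling of $t$ acts with weight one on $f$, $h$ and $a^I$, and with weight $-1$ on $\omega$. The functional $\cS$ is homogeneous of degree one under it. In terms of the induced metric $\gamma_{\mu\nu}$, the quasi-local energy conjugate to $\cK$ on any slice is therefore
\begin{equation}
E_\cK\equiv-\int_\cC\big(2\pi^{t\mu}\gamma_{\mu t}+\pi^t_IA^I_t\big)=-\cS\,.
\end{equation}
This is the BPS relation at finite cutoff.

Since $d\Sigma^3=0$, the equation $\cM_I=0$ shows that the Page charges
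\begin{equation}\label{Qcharge}
Q_I=\frac1{2\kappa^2}\int_\cC\Big(\rho_I+\tfrac12C_{IJK}B^J\w dB^K-2\zeta_I\,\omega\w\Sigma^3\Big)
\end{equation}
are independent of $r$.

Next, let $\xi$ be a rotation that preserves the fields, with $L_\xi(e^1+ie^2)=i\nu(\xi)(e^1+ie^2)$. A time dependent rotation along $\xi$ is a symmetry of the radial Lagrangian. Its Noether charge, the angular momentum, is the corresponding variation of $\cS$. We compute this in appendix \ref{app:J}, with the result
\begin{equation}\label{Jcharge}
J_\xi=\frac1{2\kappa^2}\int_\cC\Big(B^I(\xi)\big(\rho_I+\tfrac13C_{IJK}B^J\w dB^K\big)-2\xi^\flat\w(d\omega)^++2\nu(\xi)\,\omega\w\Sigma^3\Big)\,,
\end{equation}
where $\xi^\flat=h(\xi,\cdot)$.

\subsection{Complex saddles and entropy extremization}

The identities above remain valid for complex fields. Consider a complex BPS solution with commuting rotations $\xi_a$ and inverse temperature $\beta$. We assume that the horizon generator $\chi=\cK-w$, with $w=w^a\xi_a$, vanishes on a compact connected surface $H$ that is a limit of the slices $\cC$. We also assume that the gauge invariant fields and the Killing spinor are smooth at $H$, and that $f\neq0$ there.

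On $H$ we have $\cK=w$, so $f^2=-|w|^2$ and $\omega(w)=1$. The forms $\Sigma^x$, $d\omega$, $(d\omega)^+$, $dB^I$, $\xi^\flat$ and $\rho_I$ are smooth and annihilated by $\iota_\cK$. Their pullbacks to $H$ are thus annihilated by $\iota_w$. A three-form on $H$ with this property vanishes, so $\rho_I$ and $\xi^\flat\w(d\omega)^+$ drop out of the charges.

Moreover, $c^I=B^I(w)$ is constant on $H$, because $dc^I=-\iota_wdB^I=0$. Write $B^I=c^I\omega+b^I$, with $\iota_wb^I=0$. The forms $b^I$ do not contribute to the integrals. For \eqref{Qcharge} this follows after one integration by parts. For \eqref{Jcharge} it follows by scaling $b^I$ to zero in the identity
\begin{equation}
\delta\int C_{IJK}B^I(\xi)\,B^J\w dB^K=3\int C_{IJK}B^I(\xi)\,\delta B^J\w dB^K\,,
\end{equation}
which holds for $\xi$-invariant fields.

For the same reason, $\mathsf v(w)=\int_H\omega\w d\omega$ depends only on $w$, and not on the choice of an invariant $\omega$ with $\omega(w)=1$. Taking $\delta\omega=-\omega(\xi_a)\,\omega\,\delta w^a$ gives $\partial\mathsf v/\partial w^a=-2\int\omega(\xi_a)\,\omega\w d\omega$. We conclude that
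\begin{equation}\label{horizon}
2\kappa^2Q_I=\frac{\partial\mathcal I}{\partial c^I}-2\zeta_I\mathcal A\,,\qquad 2\kappa^2J_a=-\frac{\partial\mathcal I}{\partial w^a}+2\nu_a\mathcal A\,,
\end{equation}
where $\mathcal I=\frac16C_{IJK}c^Ic^Jc^K\,\mathsf v(w)$ and $\mathcal A=\int_H\omega\w\Sigma^3$.

At a zero of $\chi$, the gauge covariant Lie derivative along $\chi$ acts on spinors as a boost with eigenvalues $\pm\pi/\beta$. The Killing spinor is a nonzero eigenvector, with eigenvalue $-iP(w)/2$, where $P(w)=\zeta_Ic^I+\nu_aw^a$. Hence $\beta P(w)=\pm2\pi i$, which is the regularity condition of \cite{CCMM}.

The equations $D\Sigma^x=0$ and $\iota_w\Sigma^x=0$ imply that $P(w)\,\Sigma^{1,2}=0$ on $H$, so only $\Sigma^3$ survives there. As bivector densities, the sum $\sum_x\Sigma^x\otimes\Sigma^x$ on a slice is the adjugate of $h_{ij}$. By \eqref{dict} at $n=0$, this fixes $\Sigma^3=\pm(f/|w|)\,\iota_w{\rm vol}_s$. Therefore $\mathcal A=\pm i\,{\rm Area}(H)$.

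Define $\Delta^I=\beta c^I$ and $\Delta^a_\Omega=-\beta w^a$. Equations \eqref{horizon} and the regularity condition are the stationarity conditions, with respect to $\Delta^I$, $\Delta^a_\Omega$ and $\mathcal A$, of
\begin{equation}\label{EF}
\boxed{\;\mathcal E=\frac{\mathsf v(\Delta_\Omega)}{12\kappa^2}\,C_{IJK}\Delta^I\Delta^J\Delta^K-\Delta^IQ_I-\Delta^a_\Omega J_a-\frac{\mathcal A}{\kappa^2}\big(\zeta_I\Delta^I-\nu_a\Delta^a_\Omega\mp2\pi i\big)\,.\;}
\end{equation}
All terms but the last are homogeneous of degree one in the potentials. The extremum is therefore $\pm2\pi i\mathcal A/\kappa^2$. This is ${\rm Area}(H)/4G_5$, once the branch of the square root in the complex area is chosen accordingly.

On $S^3$, the choice $\omega=\sin^2\theta\,d\phi^1/w^1+\cos^2\theta\,d\phi^2/w^2$ gives $\mathsf v=4\pi^2/(w^1w^2)$. Then \eqref{EF} is the HHZ function with two independent angular momenta. As in \cite{NP}, the Lagrange multiplier is proportional to the horizon area.

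\section{Discussion and future directions}\label{sec:disc}

We have shown that the local functional \eqref{main} generates the timelike BPS solutions of five dimensional $\mathcal N=2$ supergravity with general Abelian gauging. It extends the superpotential of \cite{NP} from one homogeneous sector of the STU model to arbitrary spatial dependence and to arbitrary vector multiplet and hypermultiplet couplings.

Some questions remain open. We have not treated the null class, although the regularity of \eqref{bform} at $f=0$ suggests that the same functional describes it. Non-Abelian gaugings and tensor multiplets are also outside our analysis.

In addition, we do not claim that the frame equation in \eqref{crit} has a solution for every geometry of the slice. In the sector \eqref{tansatz}, a real frame of the form considered requires $|\Lambda'|\leq\mu\Lambda|P|$, and it would be interesting to find the general criterion.

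Finally, statement (iii) is local in the radial direction. Regularity in the interior must select the density $\rho_I$, as it selects the charges in the homogeneous case. The flow generated by \eqref{toric} provides a concrete setting for this problem, and hence for the existence and uniqueness of black holes with unequal angular momenta.

\appendix

\section{The off-shell identity}\label{app:id}

\subsection{Timelike reduction}\label{app:red}

For the metric \eqref{ansatz},
\begin{equation}
\sqrt{-g}\,R=\sqrt h\,\Big(R_h-\tfrac32(\partial\ln f)^2+\tfrac14f^3(d\omega)_{mn}(d\omega)^{mn}+\nabla^2\ln f\Big)\,.
\end{equation}
The five dimensional Gibbons-Hawking density is that of $h$ minus the normal derivative of $\ln f$. The latter cancels $\nabla^2\ln f$. The scalar kinetic terms combine by means of $\cG_{IJ}dY^IdY^J=G_{IJ}dL^IdL^J+3(d\ln f)^2$.

With $\eta=dt+\omega$ we have $F^I=da^I\w\eta+\mathcal F^I$ and $Dq=\cD q+a^Ik_I\,\eta$. These give the remaining kinetic terms of \eqref{L4}. The Chern-Simons form is
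\begin{equation}
C_{IJK}A^I\w F^J\w F^K=dt\w C_{IJK}\big(a^I\mathcal F^J\w\mathcal F^K+2B^I\w da^J\w\mathcal F^K\big)\,.
\end{equation}
Using $2C_{IJK}\,da^J\w\mathcal F^K=C_{IJK}\,d(2a^JdB^K+a^Ja^Kd\omega)$, the right hand side equals $6\,dt\w(T-d\Xi)$.

\subsection{Gravity multiplet}

In terms of the spin connection $\Omega^{mn}$ of $h$, we have $\Gamma^x=-\frac12\Sigma^x_{mn}\Omega^{mn}$. The identity $\Sigma^x_{mn}\Sigma^x_{pq}=\delta_{mp}\delta_{nq}-\delta_{mq}\delta_{np}+\epsilon_{mnpq}$ then gives
\begin{equation}
R_h*1=-2\Sigma^x\w\big(d\Gamma^x+\tfrac12\epsilon^{xyz}\Gamma^y\w\Gamma^z\big)\,.
\end{equation}
The bracket equals $\cR^x+D\tau^x+\frac12\epsilon^{xyz}\tau^y\w\tau^z$. Since $D\Sigma^x=-\epsilon^{xyz}\tau^y\w\Sigma^z$,
\begin{equation}
\Sigma^x\w D\tau^x=d(\Sigma^x\w\tau^x)-\epsilon^{xyz}\Sigma^x\w\tau^y\w\tau^z\,.
\end{equation}
It follows that
\begin{equation}\label{grav}
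R_h*1+2\Sigma^x\w\cR^x=-2\,d(\Sigma^x\w\tau^x)+\epsilon^{xyz}\Sigma^x\w\tau^y\w\tau^z\,.
\end{equation}

On a slice, $\Sigma^x=\star e^x$ and $\Gamma^x=\hat\Gamma^x+K^x{}_ye^y$, where $de^x+\epsilon^{xyz}\hat\Gamma^y\w e^z=0$. Thus
\begin{equation}
e^x\w de^x=-2\hat\Gamma^x\w{\star e^x}\,,\qquad e^x\w De^x=e^x\w de^x+2\cV^x\w{\star e^x}\,.
\end{equation}
These relations prove \eqref{pull}.

\subsection{Vector multiplets and hypermultiplets}

First set $a^I=-Y^I$, and let $X=d\omega-\frac12Z_IdB^I$. By \eqref{special},
\begin{align}
\tfrac12f^3\big(d\omega\w*d\omega-\cG_{IJ}\mathcal F^I\w*\mathcal F^J\big)&=-f^3X\w*X-\tfrac12f^3M_{IJ}\,dB^I\w*dB^J\,,\nonumber\\
-T(-Y)&=f^3X\w X-\tfrac12f^3M_{IJ}\,dB^I\w dB^J\,.
\end{align}
Their sum is
\begin{equation}\label{twoform}
-2f^3\cX\w*\cX-f^3M_{IJ}(dB^I)^+\w(dB^J)^+\,.
\end{equation}
Since $\Sigma^x\w\Sigma^y=2\delta^{xy}*1$, we also have
\begin{equation}\label{vec}
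-f^3M_{IJ}(dB^I)^+\w(dB^J)^+-2f^{-3}M^{IJ}\zeta^x_I\zeta^x_J*1=2\Sigma^x\w\zeta^x_IdB^I-f^3M_{IJ}\cB^I\w*\cB^J\,.
\end{equation}

For the hyperscalars, consider the symmetric operator $\mathcal T=\sum_x\Sigma^x\otimes\sJ^x$ acting on $\cD_mq^u$. Both factors obey the same quaternion algebra, so $\mathcal T^2=3+2\mathcal T$. Hence $\Pi=\frac14(1+\mathcal T)$ is the orthogonal projector onto $\mathcal T=3$.

On that eigenspace, each of the three involutions $\Sigma^x\otimes\sJ^x$ equals one. A vector $U$ in it thus satisfies $U_0=\sJ^xU_x$ for each $x$, with no sum, and is determined by $U_0$. Finally, $\langle\cD q,\mathcal T\cD q\rangle*1=\Sigma^x\w\sJ^x_{uv}\cD q^u\w\cD q^v$, so that
\begin{equation}\label{hyp}
-|\cD q|^2*1=\Sigma^x\w\sJ^x_{uv}\cD q^u\w\cD q^v-4|\Pi\cD q|^2*1\,.
\end{equation}

Adding \eqref{vec} and \eqref{hyp} and using \eqref{curv} gives \eqref{squares}. Together with \eqref{grav} and \eqref{twoform}, this proves \eqref{identity} for $\varphi^I=0$.

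\subsection{Dependence on the electric potentials}

The form $\mathcal L-d\Xi$ is a cubic polynomial in $\varphi^I$ and $d\varphi^I$. Let $\bar{\mathcal F}^I=dB^I-Y^Id\omega$, and note that $\partial T/\partial a^I=\frac12C_{IJK}\mathcal F^J\w\mathcal F^K$. The linear part is
\begin{equation}\label{lin}
d\varphi^I\w*dZ_I-\varphi^I\Big(f^3\cG_{IJ}\,d\omega\w*\bar{\mathcal F}^J+\tfrac12C_{IJK}\bar{\mathcal F}^J\w\bar{\mathcal F}^K+2f^{-3}k_I\cdot k_J\,Y^J*1\Big)\,.
\end{equation}
By \eqref{special}, the first two terms in the bracket add up to
\begin{equation}
\tfrac12C_{IJK}dB^J\w dB^K+2f^3\big(M_{IJ}(dB^J)^++Z_I\cX\big)\w d\omega\,.
\end{equation}
Now substitute
\begin{equation}
f^3M_{IJ}(dB^J)^+=f^3M_{IJ}\cB^J-\zeta^x_I\Sigma^x\,,\qquad d\varphi^I\w*dZ_I=d\varphi^I\w\varrho_I+d(\varphi^I\rho_I)-\varphi^Id\rho_I\,.
\end{equation}
Then \eqref{lin} becomes $d(\varphi^I\rho_I)$ plus the terms of \eqref{Q} that are linear in $\varphi^I$. The quadratic and cubic terms of \eqref{L4} are the remaining terms of \eqref{Q}. This completes the proof of \eqref{identity}.

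\section{The angular momentum}\label{app:J}

In the variables \eqref{ADM}, a time dependent rotation along $\xi$ acts as $\delta w=\xi$ and $\delta a^I=\bA^I(\xi)$, with $n$, $s$, $\bA^I$ and $L^I$ fixed. At a critical point, \eqref{dict} gives
\begin{equation}
\begin{gathered}
\delta\omega=-f^{-3}\xi^\flat-\omega(\xi)\,\omega\,,\qquad \delta e^x=\tfrac12\omega(\xi)\,e^x-e^x(\xi)\,\omega\,,\\
\delta B^I=-B^I(\xi)\,\omega-f^{-3}Y^I\xi^\flat\,,\qquad \delta\varphi^I=B^I(\xi)\,.
\end{gathered}
\end{equation}
The last term of \eqref{main} therefore contributes $B^I(\xi)\rho_I$.

For the first term we use $\omega(\xi)\,e^x\w De^x=\omega\w\iota_\xi(e^x\w De^x)$. We also use that $\iota_\xi D+D\iota_\xi$ acts on $e^1+ie^2$ as $iP(\xi)$, where $P(\xi)=\zeta_IB^I(\xi)+\nu(\xi)$. This gives
\begin{equation}
2\,\delta e^x\w De^x=-\omega\w\big(e^x(\xi)De^x+e^x\w\iota_\xi De^x\big)=-\omega\w d\xi^\flat+2P(\xi)\,\omega\w\Sigma^3\,.
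\end{equation}
Adding $2\zeta_I\delta B^I\w\Sigma^3$ and integrating by parts, the first term contributes
\begin{equation}\label{J1}
-\xi^\flat\w\big(d\omega+2f^{-3}\zeta_IY^I\Sigma^3\big)+2\nu(\xi)\,\omega\w\Sigma^3\,.
\end{equation}

The variation of \eqref{XiA} is the integral of
\begin{multline}
-C_{IJK}\,\delta\omega\w\big(\tfrac12a^Ia^JdB^K+\tfrac16a^Ia^Ja^Kd\omega\big)\\
+C_{IJK}\bA^I(\xi)\big(\tfrac13\bA^J\w d\bA^K-a^J\omega\w d\bA^K+\tfrac12a^Ja^K\omega\w d\omega\big)\,.
\end{multline}
The part of $\delta\omega$ proportional to $\xi^\flat$ gives $\xi^\flat\w(Z_IdB^I-d\omega)$. In the rest we set $\bA^I=B^I+a^I\omega$ and integrate the derivatives of $a^I$ by parts, using $dB^I(\xi)=-\iota_\xi dB^I$ and the same relation for $\omega$. The terms cubic in $a^I$ cancel, and we are left with
\begin{equation}
C_{IJK}\Big(\tfrac13B^I(\xi)\,B^J\w dB^K-\tfrac13a^I\,\iota_\xi\big(dB^J\w B^K\w\omega\big)-\tfrac16a^Ia^J\,\iota_\xi\big(d\omega\w B^K\w\omega\big)\Big)\,.
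\end{equation}
The last two terms vanish because there are no four-forms on $\cC$.

Combining these results with \eqref{J1}, the terms containing $\xi^\flat$ add up to $-2\xi^\flat\w(X+f^{-3}\zeta_IY^I\Sigma^3)$. Since $Z_IM^{IJ}=-2Y^J$, the equations $\cX=\cB^I=0$ show that this bracket is $(d\omega)^+$. This proves \eqref{Jcharge}.

\end{document}
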